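\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\zer}{\operatorname{zero}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[Non-classifiable crossed products]{Non-classifiable crossed products by free actions of residually compact groups}
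\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free minimal actions of countably infinite amenable groups on finite-dimensional compact metrizable spaces have classifiable crossed products. We show that this fails for locally compact amenable groups. The residually compact group $\Z_p^{\Z}\rtimes\Z$ acts freely and minimally on a one-dimensional compact space in such a way that the crossed product has infinite nuclear dimension and does not absorb the Jiang--Su algebra. On the other hand, no such action of $K\rtimes_\theta\Z$ exists when $K$ is profinite and $\theta$ has finite entropy. For lamplighter groups with pro-$p$ lamps, the two results form a dichotomy. The construction also answers questions of Levin on orbit spaces of abelian Cantor groups. Finally, we show that every free action of a non-discrete group on a finite-dimensional compact space has a stable crossed product.
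\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A principal use of Rokhlin dimension \cite{HWZ15} and of related tower conditions is to prove that transformation group C*-algebras have finite nuclear dimension and absorb the Jiang--Su algebra $\cZ$. These are the regularity properties needed for classification. For free minimal actions on finite-dimensional compact metrizable spaces, they were established for $\Z$ in \cite{TW13}, for $\Z^m$ in \cite{Sza15}, for finitely generated nilpotent groups in \cite{SWZ19}, and for elementary amenable groups in \cite{KN21}. Glasner and Liu \cite{GL26} recently settled the case of all countably infinite amenable groups.

The corresponding programme for non-discrete groups began with flows \cite{HSWW17} and was continued for connected Lie groups of polynomial growth by Enstad, Favre and Raum \cite{EFR23}. Cao, Fang and Wu \cite{CFW26} then developed Rokhlin dimension for residually compact groups. They gave criteria for finite nuclear dimension, $\cZ$-absorption and stability of crossed products, and obtained their examples from free actions on finite-dimensional spaces. These results lead to the following question.

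\medskip
\emph{Does every free minimal action of an amenable second countable locally compact group on a finite-dimensional compact metrizable space have a crossed product of finite nuclear dimension?}
\medskip

We show that the answer is negative. We say that $p^\infty$ \emph{divides} a profinite group $U$ if $U$ has finite quotients of order divisible by arbitrarily large powers of the prime $p$. Every infinite pro-$p$ group, for instance the group $\Z_p$ of $p$-adic integers, has this property. The \emph{lamplighter group} $U^{\Z}\rtimes\Z$ is formed using the shift on the compact group $U^{\Z}$.

\begin{theoremx}[see Theorem~\ref{thm:main}]\label{A}
Let $U$ be a metrizable profinite group that is divisible by $p^\infty$ for some prime $p$, and let $G=U^{\Z}\rtimes\Z$. There is a free minimal action of $G$ on a one-dimensional compact metrizable space $X$ such that the simple nuclear C*-algebra $C(X)\rtimes G$ has infinite nuclear dimension and is not $\cZ$-absorbing.
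\end{theoremx}

These groups satisfy all the geometric hypotheses of \cite{CFW26}. They have linear growth and a regular residually compact approximation whose box space has asymptotic dimension one. For $U=\Z_p$ the group is metabelian and contains $\Z\wr\Z$ as a dense subgroup. The restricted action of $\Z\wr\Z$ on the same space is free and minimal, so its crossed product is classifiable by \cite{KN21}. By induction from a closed subgroup we also obtain examples, on locally compact spaces, for automorphism groups of regular trees (Corollary~\ref{cor:tree}).

A large compact normal subgroup is not enough to cause this behaviour. It matters how conjugation acts on that subgroup.

\begin{theoremx}[see Theorem~\ref{thm:entropy} and Corollary~\ref{cor:entropy}]\label{B}
Let $\theta$ be an automorphism of finite topological entropy of a metrizable profinite group $K$, and let $G=K\rtimes_\theta\Z$. For every free minimal action of $G$ on a finite-dimensional compact metrizable space $X$, the crossed product $C(X)\rtimes G$ is $\cZ$-absorbing and has nuclear dimension at most one.
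\end{theoremx}

No assumption is made on the dimension of $X/K$. The shift on $U^\Z$ has entropy $\log|U|$, so the two theorems give a dichotomy.

\begin{corollaryx}\label{C}
For a metrizable pro-$p$ group $U$ and $G=U^\Z\rtimes\Z$, the following are equivalent.
\begin{enumerate}
\item All free minimal actions of $G$ on finite-dimensional compact metrizable spaces have crossed products of finite nuclear dimension.
\item All these crossed products are $\cZ$-absorbing.
\item The group $U$ is finite.
\end{enumerate}
\end{corollaryx}

Theorem~\ref{A} rests on the fact that passing to the orbit space of a profinite group can raise dimension. Dranishnikov and West \cite{DW97} constructed an action of $(\Z/p)^\N$ on a two-dimensional compactum with infinite-dimensional orbit space. Levin \cite{Lev15} obtained a free action of a suitable Cantor group on a one-dimensional compactum with infinite-dimensional orbit space. His example already yields a non-simple crossed product of infinite nuclear dimension. For a simple one we must raise dimension with a prescribed group, in a way that is compatible with a minimal homeomorphism and produces positive mean dimension. Our method gives the following by-product.

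\begin{theoremx}[see Theorems~\ref{thm:raise} and~\ref{thm:main}]\label{D}
Let $U$ be as in Theorem~\ref{A}. For every $L\geq1$, the group $U^L$ acts freely on a one-dimensional compactum with orbit space of dimension $L+1$. The group $U^{\Z}$ acts freely on a one-dimensional compactum with infinite-dimensional orbit space.
\end{theoremx}

Levin \cite{Lev19} asked whether an \emph{abelian} Cantor group can act on a one-dimensional compactum with three-dimensional orbit space, whether it can do so freely, and whether the orbit space can be infinite-dimensional. Theorem~\ref{D} with $U=\Z_p$ answers all three questions affirmatively.

The third property studied in \cite{CFW26} is stability. Unlike the other two, it holds for all free actions in finite dimension, without any Rokhlin, amenability or residual compactness hypothesis.

\begin{theoremx}[see Theorem~\ref{thm:stable}]\label{E}
If a non-discrete second countable locally compact group $G$ acts freely on a finite-dimensional compact metrizable space $X$, then $C(X)\rtimes G$ is stable.
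\end{theoremx}

We describe the ideas informally. As in \cite{DW97,Lev15}, the spaces in Theorems~\ref{A} and~\ref{D} are inverse limits of polyhedra that are modified simplex by simplex. Over a simplex $\sigma$ of the orbit space we insert the space of locally constant functions from the acting profinite group to the graph $\sigma^{(1)}$. Evaluation at the identity pushes the new space into a graph, though not equivariantly. Yet the inserted spaces are invisible to equivariant homology modulo $p$ in a long range of degrees, so essential cycles survive in the orbit space. We alternate this step with the freezing of blocks used by Lindenstrauss--Weiss \cite{LW00} and Giol--Kerr \cite{GK10}. The surviving cycles then carry a Chern class obstruction in the manner of Villadsen \cite{Vil98}.

For Theorem~\ref{B} we estimate mean dimension by counting zeros of functions along an orbit. Local sections of finite covers of $X/K$ allow us to remove zeros, at a cost of one zero for each coordinate that lies at a threshold where a section jumps. Finite entropy lets us define almost all of these sections using the same functions. A coordinate cannot be both at zero and at a threshold, so the density of zeros is halved.

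Two limitations should be mentioned. We do not decide the case of infinite lamp groups all of whose Sylow subgroups are finite. Also, the examples do not bear on the conjectured equivalence between mean dimension zero and $\cZ$-absorption for free minimal actions of discrete amenable groups.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:groups} discusses the groups $K\rtimes_\theta\Z$. Dimension raising is treated in Section~\ref{sec:raise}. The action in Theorem~\ref{A} is built in Section~\ref{sec:action}, and its crossed product is studied in Section~\ref{sec:dimnuc}. Sections~\ref{sec:entropy} and~\ref{sec:stable} contain the proofs of Theorems~\ref{B} and~\ref{E}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
All locally compact groups and spaces are second countable and Hausdorff, and all actions are continuous. We give $\R^M$ the maximum norm and write $\zer(v)$ for the number of vanishing coordinates of $v\in\R^M$. For projections, $e\precsim q$ denotes Murray--von Neumann subequivalence, and $n\cdot e$ is the direct sum of $n$ copies of $e$.

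\subsection{Covering dimension and mean dimension}
A finite open cover has \emph{order} at most $n$ if no point lies in more than $n+1$ of its members. We write $D(\cU)$ for the least order of a finite open refinement of $\cU$. We use two standard facts about a compact metrizable space $Y$; see \cite{Eng95,LW00}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $\dim Y\leq n$, then the nowhere vanishing maps are open and dense in $C(Y,\R^{n+1})$. Consequently, the maps $F$ with $\zer(F(y))\leq n$ for all $y$ are open and dense in $C(Y,\R^M)$.
\item\label{D2} If there is a continuous map from $Y$ to an $n$-dimensional compact polyhedron each of whose fibres lies in a member of $\cU$, then $D(\cU)\leq n$.
\end{enumerate}
For a homeomorphism $T$ of $Y$, put $\cU^{[0,L)}=\bigvee_{0\leq i<L}T^{-i}\cU$. The \emph{mean dimension} is
\[
\mdim(Y,T)=\sup_{\cU}\ \inf_{L\geq1}\ \frac{D(\cU^{[0,L)})}{L}.
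\]
It vanishes if $Y$ is finite-dimensional.

\subsection{Equivariant homology}
Fix a prime $p$. All homology has coefficients in $\F$ unless a module is displayed. \emph{In homological statements, groups are regarded as discrete groups}, even when they carry a profinite topology.

Let $K$ be a group and let $R_*$ be a free resolution of $\F$ over $\F K$. For a $K$-space $Z$ with singular chain complex $S_*(Z)$, put $C^K_*(Z)=R_*\otimes_KS_*(Z)$, and let $H^K_*(Z)$ be its homology. The following facts are standard \cite[Chapters~III, V and~VII]{Bro82}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} There is a natural spectral sequence $H_i(K;H_q(Z))\Rightarrow H^K_{i+q}(Z)$. For $V\leq K$ there is a natural isomorphism $H_*^K(K/V\times Z)\cong H^V_*(Z)$.
\item\label{H2} There is a natural map $H^K_*(Z)\to H_*(Z/K)$, written $z\mapsto\bar z$. It is onto if the action is trivial, and it is compatible with the cross product $H_*^K(Z)\otimes H_*^{K'}(Z')\to H_*^{K\times K'}(Z\times Z')$.
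\item\label{H3} An equivariant map that is bijective on $H_i$ for $i<n$ and surjective on $H_n$ is surjective on $H^K_n$.
\end{enumerate}

\subsection{Regularity of C*-algebras}
For separable C*-algebras, nuclear dimension and $\cZ$-absorption are invariant under stable isomorphism \cite{WZ10,TW07}. We also need the following results.

\begin{theorem}\label{thm:known}
Let $T$ be a minimal homeomorphism of an infinite compact metrizable space $Y$, and let $A$ be the simple nuclear C*-algebra $C(Y)\rtimes\Z$.
\begin{enumerate}
\item If $\mdim(Y,T)=0$, then $A$ is $\cZ$-absorbing \cite{EN17}.
\item The algebra $A$ is $\cZ$-absorbing if and only if its nuclear dimension is finite, and in that case the dimension is at most one \cite{Win12,CETWW21}.
\item If $A$ is $\cZ$-absorbing and $e,q$ are projections over $A$ with $(n+1)\cdot e\precsim n\cdot q$ for some $n\geq1$, then $e\precsim q$ \cite{Ror04}.
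\end{enumerate}
\end{theorem}

\section{Profinite-by-cyclic groups}\label{sec:groups}

In this section $K$ is a profinite group, $\theta$ is an automorphism of $K$, and $G=K\rtimes_\theta\Z$. The group $G$ is amenable and has linear growth. An action of $G$ on $X$ consists of an action of $K$ and a homeomorphism $T$ with $T(kx)=\theta(k)Tx$. The induced homeomorphism of $X/K$ is also denoted by $T$.

\begin{proposition}\label{prop:box}
The subgroups $G_n=\{1\}\rtimes n!\,\Z$ form a regular residually compact approximation of $G$ in the sense of \cite{CFW26}. The associated box space has asymptotic dimension one.
\end{proposition}

\begin{proof}
The subgroups are closed and cocompact and have trivial intersection. A nontrivial element of a conjugate of $G_n$ projects to a nonzero multiple of $n!$ in $\Z$. So a given compact set contains no such element when $n$ is large, which is regularity. The projection $G\to\Z$ is a coarse equivalence, and it induces maps $G/G_n\to\Z/n!\,\Z$ that are coarse equivalences uniformly in $n$. The box space is therefore coarsely equivalent to a coarse disjoint union of cycles of unbounded length.
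\end{proof}

\begin{lemma}\label{lem:morita}
If $G$ acts on a compact space $X$ and $K$ acts freely, then $C(X)\rtimes G$ is stably isomorphic to $C(X/K)\rtimes\Z$.
\end{lemma}

\begin{proof}
Let $e_K\in C^*(K)\subseteq C(X)\rtimes K$ be the projection given by Haar measure. By freeness it is full, and its corner is $C(X/K)$ \cite{Gre77}. It is fixed by $\Z$. Hence it is also full in $(C(X)\rtimes K)\rtimes\Z=C(X)\rtimes G$, where its corner is $C(X/K)\rtimes\Z$. Now apply \cite{Bro77}.
\end{proof}

For an open normal subgroup $V\leq K$, write $V^{[a,b)}=\bigcap_{a\leq i<b}\theta^{-i}V$. The topological entropy of $\theta$ is the supremum over all such $V$ of
\[
h(\theta,V)=\lim_{n\to\infty}\frac1n\log[K:V^{[0,n)}].
\]

\begin{lemma}\label{lem:entropy}
If $\theta$ has finite entropy, then there is an open normal subgroup $V_0\leq K$ with the following property. For every open normal subgroup $V$ of $K$ contained in $V_0$, there are sets $J_n\subseteq\{0,\dots,n-1\}$ with $|J_n|/n\to0$ and
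\[
V^{[0,n)}=V_0^{[0,n)}\cap\bigcap_{i\in J_n}\theta^{-i}V .
\]
\end{lemma}

\begin{proof}
The group $V^{[0,n+1)}/V^{[0,n+2)}$ embeds in $V^{[1,n+1)}/V^{[1,n+2)}\cong V^{[0,n)}/V^{[0,n+1)}$. So the orders of these groups are eventually constant, and $h(\theta,V)$ is the logarithm of a positive integer. A finite supremum of such numbers is attained, say at $V_0$.

For $V\leq V_0$ we then have $h(\theta,V)=h(\theta,V_0)$, so $\log[V_0^{[0,n)}:V^{[0,n)}]=o(n)$. Intersect $V_0^{[0,n)}$ successively with the groups $\theta^{-i}V$, and let $J_n$ consist of those $i$ at which the intersection becomes strictly smaller. Then $2^{|J_n|}\leq[V_0^{[0,n)}:V^{[0,n)}]$.
\end{proof}

\section{Dimension raising by profinite groups}\label{sec:raise}

In this section $U$ is a profinite group divisible by $p^\infty$, and $K=U^L$ with $L\geq1$. For a profinite space $S$ and an $\F$-vector space $M$, let $C(S,M)$ denote the space of locally constant functions from $S$ to $M$.

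\begin{lemma}\label{lem:regular}
Let $W_0\leq U$ be open and let $W=W_0^L$. Then $H_i(W;C(W,\F))=0$ for $i<L$.
\end{lemma}

\begin{proof}
The space $C(W_0,\F)$ is spanned by indicator functions of cosets of open normal subgroups $W_1\leq W_0$. Each such $W_1$ contains an open normal subgroup $W_2$ of $W_0$ with $p\mid[W_1:W_2]$. The indicator function of a coset of $W_1$ is a sum of $[W_1:W_2]$ translates of $1_{W_2}$, so it vanishes in the coinvariants. Thus $H_0(W_0;C(W_0,\F))=0$. Since $C(W,\F)=C(W_0,\F)^{\otimes L}$, the K\"unneth formula gives the result.
\end{proof}

Let $F$ be a space and let $W\leq K$ be open and normal. The group $K$ acts on $F^{K/W}$ by $(k\phi)(c)=\phi(k^{-1}c)$. For $W'\leq W$ there is an equivariant inclusion $F^{K/W}\subseteq F^{K/W'}$.

\begin{lemma}\label{lem:vanish}
Let $F$ be a finite connected graph, possibly a single point, and let $V\leq K$ be open and normal. Put $N_q=\varinjlim_WH_q(F^{K/W})$. Then $H_i(V;N_q)=0$ for $q\geq1$ and $i<L$.
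\end{lemma}

\begin{proof}
Put $M=H_1(F)$. Any given class in $H_i(V;N_q)$ comes from $H_i(V;H_q(F^{K/W}))$ for some open normal subgroup of the form $W=W_0^L\leq V$. Fix this $W$.

For $W'\leq W$ we have $F^{K/W'}=\prod_{c\in K/W}F^{c/W'}$, and
\[
\varinjlim_{W'}H_0(F^{c/W'})=\F,\qquad \varinjlim_{W'}H_1(F^{c/W'})=C(c,M).
\]
In the K\"unneth decomposition of $N_q$ with respect to this product, the summands in which every factor has degree $0$ or $1$ form a $K$-submodule
\[
N=\bigoplus_{J\subseteq K/W,\ |J|=q}\ \bigotimes_{c\in J}C(c,M).
\]
Since $F$ has no homology above degree one, $N$ contains the image of $H_q(F^{K/W})$. So it suffices to show that $H_i(V;N)=0$ for $i<L$.

The group $W$ preserves each coset $c$. As a $W$-module, each summand of $N$ is therefore isomorphic to $C(W^q,\F)\otimes M^{\otimes q}$, where $W$ acts diagonally on $W^q$ by left translation. The change of variables
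\[
(w_1,\dots,w_q)\mapsto(w_1,w_1^{-1}w_2,\dots,w_1^{-1}w_q)
\]
shows that this is a direct sum of copies of $C(W,\F)$. By Lemma~\ref{lem:regular}, $H_i(W;N)=0$ for $i<L$. The Hochschild--Serre spectral sequence for $W\lhd V$ gives the same conclusion for $V$.
\end{proof}

\begin{definition}
A \emph{$K$-polyhedron} is a nonempty $K$-space that has a finite triangulation on which $K$ acts simplicially, and all of whose points have the same stabilizer. This stabilizer is an open normal subgroup, called the \emph{kernel}.
\end{definition}

The next proposition is the main tool of the construction.

\begin{proposition}\label{prop:resolve}
Let $Z$ be a $K$-polyhedron, let $\cU$ be a finite open cover of $Z$, and let $z\in H_n^K(Z)$ with $1\leq n\leq L+1$. For every sufficiently small open normal subgroup $V'\leq K$, there are a $K$-polyhedron $Z'$ with kernel $V'$ and an equivariant continuous map $f\colon Z'\to Z$ such that
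\[
\dim Z'\leq n,\qquad D(f^{-1}\cU)\leq1,\qquad z\in f_*H_n^K(Z').
\]
\end{proposition}

\begin{proof}
Let $V$ be the kernel of $Z$. The orbit map $\pi\colon Z\to P=Z/K$ is a finite covering of a compact polyhedron. Triangulate $P$ so finely that the preimage of each closed vertex star is a disjoint union of sheets, each contained in a member of $\cU$. Lift the triangulation to $Z$.

For a simplex $\sigma$ of $P$, with $1$-skeleton $\sigma^{(1)}$, and an open normal subgroup $W$ of $K$ contained in $V$, put
\[
Z_{\sigma,W}=\pi^{-1}(\sigma)\times(\sigma^{(1)})^{K/W},\qquad
Z_W=\bigcup_\sigma Z_{\sigma,W}\subseteq Z\times P^{K/W}.
\]
Let $K$ act diagonally, and let $f\colon Z_W\to Z$ be the first projection.

\emph{Step 1: $D(f^{-1}\cU)\leq1$.} For a vertex $v$ of $P$, let $O_v$ be the set of $(x,\phi)\in Z_W$ such that the value of $\phi$ at the trivial coset lies in the open star of $v$. As $\phi$ takes values in $P^{(1)}$, these sets form an open cover of order at most one. If $(x,\phi)\in O_v\cap Z_{\sigma,W}$, then $v$ is a vertex of $\sigma$, so $\pi(x)$ lies in the closed star of $v$. The sheets over this star split $O_v$ into disjoint open sets, each contained in a member of $f^{-1}\cU$.

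\emph{Step 2: $z$ lifts to $Z_W$ for some $W$.} Put
\[
A(\sigma)=\varinjlim_WC_*^K(Z_{\sigma,W}),\qquad B(\sigma)=C_*^K(\pi^{-1}\sigma).
\]
The $A(\sigma)$ are subcomplexes of $\varinjlim_WC_*^K(Z_W)$, and $A(\tau)\subseteq A(\sigma)$ when $\tau$ is a face of $\sigma$. The constant function at a vertex of $\sigma$ provides a splitting of $f_*\colon A(\sigma)\to B(\sigma)$.

We have $\pi^{-1}\sigma\cong K/V\times\sigma$. By \ref{H1}, the homology of $A(\sigma)$ is computed by a spectral sequence with
\[
E^2_{i,q}=H_i\Bigl(V;\varinjlim_WH_q\bigl((\sigma^{(1)})^{K/W}\bigr)\Bigr).
\]
The row $q=0$ is the homology of $B(\sigma)$, and $f_*$ is the edge map. By Lemma~\ref{lem:vanish}, all other terms of total degree at most $L$ vanish. So $f_*$ is injective on homology in these degrees. Because of the splitting, the kernel of $A(\sigma)\to B(\sigma)$ has no homology in degrees at most $L$.

Order the vertices of $P$. This identifies the simplicial chain complex of $Z$ with an invariant subcomplex of $S_*(Z)$. Tensoring with $R_*$ gives a subcomplex $E\subseteq C^K_*(Z)$ with the same homology. It decomposes as $E=\bigoplus_\sigma E_\sigma$, where $E_\sigma\subseteq B(\sigma)$ is contributed by the simplices lying over $\sigma$, and $\partial E_\sigma\subseteq\bigoplus_{\tau\subseteq\sigma}E_\tau$.

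We construct a chain map $\lambda$ on $E$ in degrees at most $n$, with $f_*\lambda=\mathrm{id}$ and $\lambda(E_\sigma)\subseteq A(\sigma)$. Suppose that it is defined below degree $i\leq n$, and let $c\in E_\sigma$ be a basis element of degree $i$. Choose $a\in A(\sigma)$ with $f_*a=c$. Then $\partial a-\lambda(\partial c)$ is a cycle of degree $i-1\leq L$ in the kernel of $A(\sigma)\to B(\sigma)$. It equals $\partial a'$ for some $a'$ in that kernel, and we put $\lambda(c)=a-a'$.

Applying $\lambda$ to a cycle that represents $z$ gives a cycle in some $C^K_*(Z_W)$ that lifts $z$.

\emph{Step 3: the kernel and the dimension.} Fix this $W$, and let $V'\leq W$ be open and normal in $K$. Let $J$ be the join of $n+1$ copies of $K/V'$. It is $(n-1)$-connected, and $K/V'$ acts freely on it. The barycentric subdivision of the product cell structure makes $Z_W\times J$ a $K$-polyhedron with kernel $V'$. Let $Z'$ be its $n$-skeleton. By \ref{H3}, both maps $Z'\to Z_W\times J\to Z_W$ are surjective on $H_n^K$. Their composite with $f$ has the required properties.
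\end{proof}

\begin{remark}\label{rem:metrics}
We shall construct inverse sequences of compact spaces $X_j$ recursively. Once $X_j$ is defined, we fix a compatible metric on it for which the bonding map $X_j\to X_{j-1}$ does not increase distances. Put $\varepsilon_j=1/(j+1)$. Given an open cover of $\varprojlim X_j$, for all large $j$ every subset whose image in $X_j$ has diameter at most $\varepsilon_j$ lies in a member of the cover. The bonding maps need not be surjective.
\end{remark}

\begin{theorem}\label{thm:raise}
The group $K=U^L$ acts freely on a compact metrizable space $X$ with $\dim X=1$ and $\dim X/K=L+1$.
\end{theorem}

\begin{proof}
Let $Z_0=S^{L+1}$ with the trivial action, and choose $z_0\in H_{L+1}^K(Z_0)$ such that $\bar z_0$ is the fundamental class. Apply Proposition~\ref{prop:resolve} repeatedly, using covers of $Z_j$ of mesh at most $\varepsilon_j$ and kernels that decrease to the trivial group. This gives maps $Z_{j+1}\to Z_j$ and classes $z_{j+1}\mapsto z_j$.

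The action on $X=\varprojlim Z_j$ is free, and $\dim X\leq1$ by Remark~\ref{rem:metrics}. The space $X/K=\varprojlim Z_j/K$ has dimension at most $L+1$. The pullback of a generator of $H^{L+1}(S^{L+1};\F)$ pairs nontrivially with every $\bar z_j$. By continuity of \v{C}ech cohomology it is nonzero on $X/K$, so $\dim X/K=L+1$. Finally, $X$ is not zero-dimensional, because the orbit map is open and closed and would then make $X/K$ zero-dimensional.
\end{proof}

\section{A free minimal action in dimension one}\label{sec:action}

In this section and the next, $U$ is a profinite group divisible by $p^\infty$. We put $K=U^\Z$ and $G=K\rtimes_\theta\Z$, where $\theta(k)_i=k_{i+1}$.

\subsection{Block spaces}
Let $Z$ be a $U^L$-polyhedron. Its \emph{block space} consists of the pairs $(t,(x_i)_{i\in t})$, where $t\subseteq\Z$ is a coset of $L\Z$ and $x_i\in Z$. We call $t$ the \emph{phase}, and we think of $x_i$ as a block occupying the interval $[i,i+L)$. Topologically, the block space is a disjoint union of $L$ copies of $Z^\Z$. The group $G$ acts on it by
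\[
T(t,x)=\bigl(t-1,(x_{i+1})_{i\in t-1}\bigr),\qquad
k(t,x)=\bigl(t,(k|_{[i,i+L)}\cdot x_i)_{i\in t}\bigr).
\]
If $Z'$ is a $U^{mL}$-polyhedron, an equivariant map $f\colon Z'\to Z^m$ induces a $G$-map of block spaces. It replaces the block $x_i$ by the $m$ entries of $f(x_i)$, placed at $i,i+L,\dots,i+(m-1)L$.

\subsection{The construction}
We define recursively integers $L_j$ and $a_j$ with $4a_j\leq L_j$, open normal subgroups $U_j\leq U$, $U^{L_j}$-polyhedra $Z_j$ with kernel $U_j^{L_j}$, and equivariant homology classes $z_j$ of $Z_j$ in degree $4a_j$. The block space of $Z_j$ is denoted by $X_j$ and metrized as in Remark~\ref{rem:metrics}.

Start with $L_0=4$, $a_0=1$, $U_0=U$, and $Z_0=S^2\times S^2$ with the trivial action. Choose $z_0$ such that $\bar z_0$ is the fundamental class.

Suppose that stage $j$ has been constructed. Choose an integer $r_j\geq1$ and a finite cover $\cU_j$ of $Z_j$ by nonempty open sets with the following property.
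\begin{enumerate}[label=$(\ast)$]
\item\label{close} Two points of $X_j$ with the same phase $t$ are at distance at most $\varepsilon_j$ if, for each $i\in t$ with $|i|\leq r_jL_j$, their blocks at $i$ lie in a common member of $\cU_j$.
\end{enumerate}
Let $S_j\subseteq Z_j$ be a finite set that meets every member of $\cU_j$. Let $w_j$ be a word over $S_j$, of length $b_j$, that contains every word of length $2r_j+1$ over $S_j$ as a subword. Choose an integer $m_j\geq2^{j+3}b_j$, and put
\[
L_{j+1}=m_jL_j,\qquad a_{j+1}=(m_j-b_j)a_j,\qquad
Q_j=(U^{b_jL_j}\cdot w_j)\times Z_j^{\,m_j-b_j}\subseteq Z_j^{\,m_j}.
\]
Then $Q_j$ is a $U^{L_{j+1}}$-polyhedron. Its first $b_j$ coordinates take only finitely many values, and we call them \emph{frozen}.

Apply Proposition~\ref{prop:resolve} to $Q_j$, to the product cover obtained from $\cU_j$, and to the class
\[
[w_j]\times z_j^{\times(m_j-b_j)}.
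\]
This is allowed because the class has degree $4a_{j+1}\leq L_{j+1}$. We obtain a polyhedron $Z_{j+1}$, a map $f_j\colon Z_{j+1}\to Q_j$, and a lift $z_{j+1}$ of the class. We take the kernel to be of the form $U_{j+1}^{L_{j+1}}$, and arrange that the groups $U_j$ decrease to the trivial group.

The maps $f_j$ induce $G$-maps $X_{j+1}\to X_j$. Define
\[
X=\varprojlim X_j .
\]
This is a nonempty compact metrizable $G$-space.

\begin{proposition}\label{prop:action}
The action of $G$ on $X$ is free and minimal, and $\dim X\leq1$.
\end{proposition}

\begin{proof}
Suppose that $kT^n$ fixes a point. Comparing phases shows that every $L_j$ divides $n$, so $n=0$. The choice of kernels then gives $k\in U_j^\Z$ for all $j$, so $k=1$.

For minimality, let $x,x'\in X$ and fix $j$. The blocks of $x'$ at level $j$ and positions $|i|\leq r_jL_j$ form a word of length at most $2r_j+1$. Replace each letter by a point of $S_j$ lying in a common member of $\cU_j$ with it. The resulting word occurs in $w_j$. The image of $x$ in $X_j$ contains a translate of $w_j$ under $U^{b_jL_j}$. So there is $g\in G$ such that $gx$ displays the replaced word at the same positions. In particular $gx$ and $x'$ have the same phase at level $j$, and by \ref{close} their images in $X_j$ are within $\varepsilon_j$. As $j$ was arbitrary, the orbit of $x$ is dense.

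For the dimension, fix $j$ and consider the clopen subset of $X_{j+1}$ with a given phase. There are at most $2r_j+1$ blocks of level $j$ at positions $|i|\leq r_jL_j$. The non-frozen parts of distinct blocks of level $j+1$ are separated by at least $b_j\geq2r_j+1$ frozen blocks. So all non-frozen blocks in this window come from a single block of level $j+1$.

On that coordinate, use the cover of $Z_{j+1}$ of order at most one given by Proposition~\ref{prop:resolve}. Intersect it with the finite clopen partition that records the values of the frozen blocks in the window. Doing this for each phase gives an open cover of $X_{j+1}$ of order at most one. By \ref{close}, its members have images of diameter at most $\varepsilon_j$ in $X_j$. Remark~\ref{rem:metrics} now gives $\dim X\leq1$.
\end{proof}

Put $P_j=Z_j/U^{L_j}$ and $\ell_j=L_j/4$. Composing the maps induced by the $f_i$ gives a map $\varphi_j\colon P_j\to Z_0^{\ell_j}$.

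\begin{lemma}\label{lem:cycle}
The class $(\varphi_j)_*\bar z_j$ is the fundamental class of a subproduct of $Z_0^{\ell_j}$ in which $a_j$ coordinates are free and the others are fixed. Moreover, $a_j\geq\frac34\ell_j$.
\end{lemma}

\begin{proof}
By \ref{H2}, the map $P_{j+1}\to P_j^{m_j}$ sends $\bar z_{j+1}$ to the cross product of a point class and $\bar z_j^{\times(m_j-b_j)}$. The first statement follows by induction. For the second,
\[
\frac{a_j}{\ell_j}=\prod_{i<j}\Bigl(1-\frac{b_i}{m_i}\Bigr)\geq1-\sum_{i\geq0}2^{-i-3}=\frac34. \qedhere
\]
\end{proof}

\section{Nuclear dimension and $\cZ$-absorption of the crossed product}\label{sec:dimnuc}

Put $Y_j=X_j/K$ and $Y=X/K=\varprojlim Y_j$. A point of $Y_j$ consists of a phase and a sequence of blocks in $P_j$. By Proposition~\ref{prop:action}, $\Z$ acts freely and minimally on $Y$. Let
\[
A=C(Y)\rtimes\Z=\varinjlim\,C(Y_j)\rtimes\Z.
\]

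Let $\xi\subseteq Z_0\times\mathbb C^4$ be the direct sum of the pullbacks of the Hopf line bundle from the two factors of $Z_0=S^2\times S^2$. Define projections $e\in C(Y_0)$ and $q\in M_4(C(Y_0))$ as follows. Both vanish at $(t,x)$ if $0\notin t$. If $0\in t$, then $e(t,x)=1$ and $q(t,x)$ is the projection onto $\xi_{x_0}$. We use the same letters for their images over $A$.

The proof of the next proposition follows the finite propagation argument of \cite{GK10,HP22}, with Chern classes reduced modulo $p$.

\begin{proposition}\label{prop:perforation}
Over $A$ we have $4\cdot e\precsim3\cdot q$, but $e\not\precsim q$.
\end{proposition}

\begin{proof}
A complex bundle of rank three over $S^2$ has a trivial subbundle of rank two. Hence $\xi^{\oplus3}$ has a trivial subbundle of rank four, which proves the first statement.

Suppose that $e\precsim q$ over $A$. Then this already holds over $C(Y_j)\rtimes\Z$ for some $j$. Let $u$ be the canonical unitary. There are $r\in\N$ and a column
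\[
v=\sum_{|s|\leq rL_j}v_su^s,\qquad v_s\in M_{4,1}(C(Y_j)),
\]
such that $\|v^*qv-e\|<1$. For $y\in Y_j$, let $\pi_y$ be the orbit representation on $\ell^2(\Z)$, in which $\pi_y(g)\delta_i=g(T^iy)\delta_i$ for $g\in C(Y_j)$. Then $\pi_y(qv)$ is injective on the range of $\pi_y(e)$.

Fix $N\in\N$. Let $y$ have phase $L_j\Z$, let its blocks inside $[-rL_j,(N+r)L_j)$ vary over $P_j^{N+2r}$, and keep all other blocks fixed. The vectors $\delta_i$ with $i\in4\Z\cap[0,NL_j)$ span a subspace of dimension $N\ell_j$ in the range of $\pi_y(e)$. The operator $\pi_y(qv)$ maps this subspace, continuously in $y$, into
\[
\bigoplus_{i\in4\Z\cap[-rL_j,(N+r)L_j)}q(T^iy)\,\mathbb C^4.
\]
These spaces are the fibres of the bundle $\zeta$ over $P_j^{N+2r}$ obtained by pulling back the external sum $\xi^{\times\ell_j(N+2r)}$ along $\varphi_j^{\times(N+2r)}$. So $\zeta$ has rank $2\ell_j(N+2r)$ and contains a trivial bundle of rank $N\ell_j$. It follows that
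\[
c_k(\zeta)=0\qquad\text{for }k>\ell_j(N+4r).
\]

The top Chern class of $\xi$ generates $H^4(Z_0;\Z)$. By Lemma~\ref{lem:cycle} and the Whitney product formula,
\[
\bigl\langle c_{2a_j(N+2r)}(\zeta),\ \bar z_j^{\times(N+2r)}\bigr\rangle=\pm1\in\F .
\]
Therefore $2a_j(N+2r)\leq\ell_j(N+4r)$. Letting $N\to\infty$ gives $a_j\leq\ell_j/2$, which contradicts Lemma~\ref{lem:cycle}.
\end{proof}

\begin{theorem}\label{thm:main}
The action of $G=U^\Z\rtimes\Z$ on $X$ is free and minimal, $\dim X=1$, and $\dim X/K=\infty$. The crossed product $C(X)\rtimes G$ is simple and nuclear, has infinite nuclear dimension, and is not $\cZ$-absorbing.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:perforation} and Theorem~\ref{thm:known}, the algebra $A$ is not $\cZ$-absorbing, its nuclear dimension is infinite, and $\mdim(Y,T)>0$. In particular $Y$ is infinite-dimensional, so $X$ is not zero-dimensional. The remaining statements follow from Proposition~\ref{prop:action} and Lemma~\ref{lem:morita}.
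\end{proof}

\begin{remark}
Dimension one is the least possible for these groups, since $X/K$ is zero-dimensional whenever $X$ is. The nuclear dimension estimate of \cite{CFW26} shows that the action on $C(X)$ has infinite Rokhlin dimension along the approximation of Proposition~\ref{prop:box}.
\end{remark}

\begin{corollary}\label{cor:tree}
Let $H$ be a totally disconnected locally compact group that contains $G$ as a closed subgroup. Then $H$ has a free minimal action on a one-dimensional locally compact space whose crossed product is simple and nuclear, has infinite nuclear dimension, and is not $\cZ$-absorbing. This applies to the automorphism group of every regular tree of finite degree at least three.
\end{corollary}

\begin{proof}
The induced action on $H\times_GX$ is free and minimal. The map $H\to H/G$ has continuous local sections, because quotient maps from profinite groups onto their coset spaces have continuous sections. So $H\times_GX$ is locally the product of $X$ with a zero-dimensional space. By Green's imprimitivity theorem \cite{Wil07}, its crossed product is Morita equivalent, hence stably isomorphic, to $C(X)\rtimes G$.

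In a regular tree, the group fixing both ends of a line is $U^\Z\rtimes\Z$. Here $U$ is the automorphism group of the rooted tree hanging off a vertex of the line, which is divisible by $2^\infty$.
\end{proof}

\section{Automorphisms of finite entropy}\label{sec:entropy}

We return to a general group $G=K\rtimes_\theta\Z$ with $K$ profinite. Let $G$ act on a compact metrizable space $X$ of dimension $d<\infty$, and assume that $K$ acts freely. Let $\pi\colon X\to Y=X/K$ be the orbit map.

\begin{definition}
Let $V\leq K$ be open and normal. An open set $O\subseteq Y$ is \emph{$V$-trivial} if there is a continuous $K$-equivariant map $\pi^{-1}(O)\to K/V$.
\end{definition}

\begin{remark}\label{rem:trivial}
Since $X/V\to Y$ is a principal $K/V$-bundle, $Y$ is covered by $V$-trivial sets. Open subsets and disjoint unions of $V$-trivial sets are $V$-trivial. A $V$-trivial set is $V'$-trivial for every larger open normal subgroup $V'$. If $O$ is $V$-trivial, then $T^{-i}O$ is $\theta^{-i}V$-trivial. A set that is both $V$-trivial and $V'$-trivial is $(V\cap V')$-trivial, because $K/V\times K/V'$ is a disjoint union of copies of $K/(V\cap V')$.
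\end{remark}

The next lemma is the only place in this section where finite-dimensionality is used.

\begin{lemma}\label{lem:cones}
Let $F\colon Y\to\R^M$ be continuous and let $\eta>0$. Every sufficiently small open normal subgroup $V\leq K$ has the following property. If $\rho_1,\dots,\rho_M\colon Y\to[0,1]$ are continuous and each set $\{\rho_j>0\}$ is $V$-trivial, then there is a continuous map $F'\colon Y\to\R^M$ with $\|F'-F\|<\eta$ and
\[
\zer(F'(y))\leq d+\#\{j:\rho_j(y)<1\}\qquad(y\in Y).
\]
\end{lemma}

\begin{proof}
We choose open normal subgroups $V_1,\dots,V_M$ recursively. Let $C_j$ be the cone over the finite set $K/V_j$, with points $[t_j,kV_j]$ and vertex at $t_j=0$. Let $K$ act diagonally on $\Omega_j=X\times C_1\times\dots\times C_j$. Along with $V_j$ we construct a $K$-invariant continuous map $F_j\colon\Omega_j\to\R^M$, at distance less than $\eta$ from the pullback of $F$, such that
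\begin{equation}\label{eq:cones}
\zer(F_j(\omega))\leq d+i-1\qquad\text{whenever }1\leq i\leq j\text{ and }t_i(\omega)=1.
\end{equation}

Start with $F_0=F\circ\pi$, and suppose that $F_{j-1}$ is given. We have $\dim\Omega_{j-1}\leq d+j-1$. By \ref{D1}, there are maps $H\colon\Omega_{j-1}\to\R^M$ arbitrarily close to $F_{j-1}$ with $\zer(H)\leq d+j-1$ everywhere. This condition is open, so after averaging we may assume that $H$ is invariant under an open normal subgroup $V_j$. Put
\[
F_j(\omega,[t,kV_j])=(1-t)F_{j-1}(\omega)+tH(k^{-1}\omega).
\]
This map is well defined and $K$-invariant. It is within $\|H-F_{j-1}\|$ of $F_{j-1}$, since $F_{j-1}$ is invariant. It satisfies \eqref{eq:cones} for $i=j$. For $i<j$, the requirement \eqref{eq:cones} is an open condition on a compact set, so it persists if $H$ was chosen close enough to $F_{j-1}$. This completes the recursion.

Now let $V\leq V_1\cap\dots\cap V_M$, and let the functions $\rho_j$ be given. There are continuous equivariant maps $\kappa_j\colon\pi^{-1}\{\rho_j>0\}\to K/V_j$. The formula $c_j(x)=[\rho_j(\pi x),\kappa_j(x)]$, extended by the vertex, defines a continuous equivariant map $X\to C_j$. Put
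\[
F'(\pi x)=F_M(x,c_1(x),\dots,c_M(x)).
\]
If $i$ is the least index with $\rho_i(y)=1$, then \eqref{eq:cones} gives the required bound at $y$. If there is no such index, the bound is trivial.
\end{proof}

In the following proof, different local sections are given different thresholds. This device goes back to Kolmogorov and Ostrand; see \cite{Ost65}.

\begin{theorem}\label{thm:entropy}
If $\theta$ has finite entropy, then $\mdim(Y,T)=0$.
\end{theorem}

\begin{proof}
Let $V_0$ be as in Lemma~\ref{lem:entropy}. It suffices to consider covers $\cU=\{O_1,\dots,O_N\}$ of $Y$ by $V_0$-trivial sets. Choose continuous functions $f_a\colon Y\to[-1,1]$ such that $f_a=-1$ outside $O_a$ and $\max_af_a=1$ everywhere. Put
\[
f^{[L]}=(f_a\circ T^i)_{1\leq a\leq N,\ 0\leq i<L}.
\]
Call a continuous map $F\colon Y\to\R^{NL}$ \emph{admissible of length $L$} if $\|F-f^{[L]}\|<1$. Define
\[
\delta=\inf\Bigl\{\frac1L\max_{y\in Y}\zer(F(y)):L\geq1,\ F\text{ admissible of length }L\Bigr\}\leq N.
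\]

Let $F$ be admissible. For every $y$ and $i$, some $F_{a,i}(y)$ is positive, and $F_{a,i}(y)>0$ implies $T^iy\in O_a$. So the points with a given sign pattern of $F$ lie in a single member of $\cU^{[0,L)}$. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item\label{a} The open set on which no coordinate of $F$ vanishes is $V_0^{[0,L)}$-trivial. This follows from Remark~\ref{rem:trivial}.
\item\label{b} $D(\cU^{[0,L)})\leq\max_y\zer(F(y))$. Indeed, let $k$ be this maximum. By compactness there is $\eta>0$ such that each $F(y)$ has at most $k$ coordinates in $[-\eta,\eta]$. Truncating $F/\eta$ to $[-1,1]^{NL}$ gives a map into the $k$-skeleton of the cube, and \ref{D2} applies.
\end{enumerate}
By \ref{b}, it remains to show that $\delta=0$.

Let $\varepsilon>0$. Choose an admissible $F$ of length $L$ with $\zer(F)\leq(\delta+\varepsilon)L$ everywhere. Concatenating translates of $F$ preserves this inequality, so we may assume that $d\leq\varepsilon L$. Choose $\eta>0$ such that $\|F-f^{[L]}\|+2\eta<1$ and such that each $F(y)$ has at most $(\delta+\varepsilon)L$ coordinates in $[-2\eta,2\eta]$.

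Apply Lemma~\ref{lem:cones} to $F$ and $\eta$, with $M=NL$, to obtain $V\leq V_0$. Choose $g\colon Y\to[-1,1]^{N'}$ in the same way as $f$, but for a cover by $V$-trivial sets. All these data are now fixed.

For $n\in\N$, let $J=J_{nL}$ be given by Lemma~\ref{lem:entropy}, and put
\[
\Phi=(F\circ T^{bL})_{0\leq b<n},\qquad \Psi=(g\circ T^i)_{i\in J}.
\]
For $s\in(\eta,2\eta)$, let $O(s)$ be the open set on which no coordinate of $\Phi$ or $\Psi$ equals $s$. Subtracting $s$ from every coordinate of $\Phi$ gives an admissible map, so $O(s)$ is $V_0^{[0,nL)}$-trivial by \ref{a}. The same argument applied to $g$ shows that $O(s)$ is $\theta^{-i}V$-trivial for $i\in J$. By the choice of $J$, it is $V^{[0,nL)}$-trivial. In particular,
\[
T^{bL}O(s)\text{ is $V$-trivial for }0\leq b<n.
\]

Choose pairwise disjoint open intervals $I_{b,j}\subseteq(\eta,2\eta)$ and points $s_{b,j}\in I_{b,j}$, for $0\leq b<n$ and $1\leq j\leq M$. Choose continuous functions $\rho_{b,j}\colon Y\to[0,1]$ that vanish outside $O(s_{b,j})$ and equal $1$ wherever no coordinate of $\Phi$ or $\Psi$ lies in $I_{b,j}$. For each $b$, Lemma~\ref{lem:cones} applied to the functions $\rho_{b,j}\circ T^{-bL}$ gives a map $F_b'$. Put
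\[
\Phi'=(F'_b\circ T^{bL})_{0\leq b<n}.
\]
Then $\|\Phi'-\Phi\|<\eta$, so $\Phi'$ is admissible of length $nL$.

Let $\tau(y)$ be the number of coordinates of $\Phi(y)$ in $(\eta,2\eta)$. Each coordinate of $\Phi(y)$ or $\Psi(y)$ lies in at most one interval $I_{b,j}$. So at most $\tau(y)+N'|J|$ pairs $(b,j)$ satisfy $\rho_{b,j}(y)<1$, and
\begin{equation}\label{eq:first}
\zer(\Phi'(y))\leq nd+\tau(y)+N'|J|.
\end{equation}
On the other hand, a coordinate of $\Phi'(y)$ can vanish only if the corresponding coordinate of $\Phi(y)$ lies in $(-\eta,\eta)$. By the choice of $\eta$,
\begin{equation}\label{eq:second}
\zer(\Phi'(y))+\tau(y)\leq n(\delta+\varepsilon)L.
\end{equation}
Add \eqref{eq:first} and \eqref{eq:second}, take the maximum over $y$, and divide by $nL$. This gives
\[
2\delta\leq\delta+2\varepsilon+\frac{N'|J_{nL}|}{nL}.
\]
Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain $\delta=0$.
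\end{proof}

\begin{corollary}\label{cor:entropy}
If $\theta$ has finite entropy and the action of $G$ on $X$ is free and minimal, then $C(X)\rtimes G$ is $\cZ$-absorbing and has nuclear dimension at most one.
\end{corollary}

\begin{proof}
The action of $\Z$ on $Y$ is free and minimal. Combine Theorem~\ref{thm:entropy}, Theorem~\ref{thm:known} and Lemma~\ref{lem:morita}.
\end{proof}

\section{Stability of crossed products}\label{sec:stable}

We first consider an infinite compact group $H$ acting freely on a compact metrizable space $X$ of dimension $d<\infty$. The orbit space may be infinite-dimensional, so the usual triviality theorem for fields of Hilbert spaces does not apply. We construct orthonormal sections directly on $X$.

Let $m$ be the normalized Haar measure on $H$. For a closed set $C\subseteq X$, put
\[
\capa(C)=\sup_{x\in X}m\{h\in H:hx\in C\}.
\]
If $\capa(C)<c$, then some closed neighbourhood of $C$ also has capacity less than $c$. To see this, take continuous functions $g_k$ decreasing to $1_C$, each equal to $1$ near $C$. The open sets $\{x:\int g_k(hx)\,dm(h)<c\}$ increase and cover $X$, so one of them equals $X$.

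\begin{lemma}\label{lem:thin}
Let $C\subseteq X$ be closed with $\capa(C)<1$, and let $\varepsilon>0$. There is a closed set $C'$, disjoint from $C$, such that $\capa(C')<\varepsilon$ and the interior of $C'$ meets every orbit.
\end{lemma}

\begin{proof}
Choose a finite set $S\subseteq H$ with $|S|>(d+1)/\varepsilon$. We claim that, for a dense set of $f\in C(X,\R)$, there is no $x$ at which $d+2$ of the values $f(sx)$, $s\in S$, coincide.

By freeness, $X$ is covered by finitely many closed sets $B$ whose translates $sB$, $s\in S$, are pairwise disjoint. Fix such a $B$ and distinct $s_0,\dots,s_{d+1}\in S$. By \ref{D1} and the Tietze theorem, the functions $f$ for which
\[
x\mapsto\bigl(f(s_ix)-f(s_0x)\bigr)_{i=1}^{d+1}
\]
has no zero on $B$ form an open dense set. A finite intersection of such sets proves the claim.

Let $g\geq0$ be a continuous function with zero set $C$. No orbit lies in $C$, so $\min_x\max_hg(hx)=3\eta$ for some $\eta>0$. Choose $f$ as in the claim with $\|f-g\|<\eta$, and put
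\[
Z=\{x\in X:f(x)=\max_{h\in H}f(hx)\}.
\]
This set is closed and meets every orbit. It is disjoint from $C$, since $f>2\eta$ on $Z$ and $f<\eta$ on $C$. For every $x$, at most $d+1$ of the points $sx$ lie in $Z$. Integrating over an orbit gives $\capa(Z)\leq(d+1)/|S|<\varepsilon$. Take $C'$ to be a small closed neighbourhood of $Z$.
\end{proof}

\begin{proposition}\label{prop:compactstable}
The C*-algebra $C(X)\rtimes H$ is stable.
\end{proposition}

\begin{proof}
Let $B=C(X/H)$, and let $E$ be the Hilbert $B$-module obtained by completing $C(X)$ with respect to $\langle f,g\rangle(Hx)=\int\overline{f(hx)}g(hx)\,dm(h)$. By \cite{Gre77}, $C(X)\rtimes H$ is the algebra of compact operators on $E$.

Lemma~\ref{lem:thin} gives pairwise disjoint closed sets $C_1,C_2,\dots$ with $\capa(C_n)<2^{-n}$ whose interiors meet every orbit. Choose $f_n\in C(X)_+$ that is nonzero exactly on the interior of $C_n$. Then $\langle f_n,f_n\rangle$ is invertible, and the elements $e_n=f_n\langle f_n,f_n\rangle^{-1/2}$ are orthonormal. For $f\in C(X)$, the Cauchy--Schwarz inequality gives
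\[
\|\langle e_n,f\rangle\|^2\leq2^{-n}\|f\|_\infty^2.
\]
Thus $f\mapsto(\langle e_n,f\rangle)_n$ takes values in $\ell^2(B)$. By Bessel's inequality it extends to $E$, and it is the adjoint of the isometry $\ell^2(B)\to E$ defined by the $e_n$. So $\ell^2(B)$ is a direct summand of the countably generated module $E$. Kasparov's stabilization theorem \cite{Kas80} gives $E\cong\ell^2(B)$.
\end{proof}

\begin{theorem}\label{thm:stable}
If a non-discrete locally compact group $G$ acts freely on a finite-dimensional compact metrizable space $X$, then the full and reduced crossed products of $C(X)$ by $G$ are stable.
\end{theorem}

\begin{proof}
We first find a closed subgroup $H\leq G$ that is either infinite and compact or isomorphic to $\R$. By the Gleason--Yamabe theorem \cite{MZ55}, some open subgroup of $G$ has a compact normal subgroup with Lie quotient. If that compact subgroup is infinite, take it as $H$. Otherwise $G$ is a Lie group of positive dimension, and we take the closure of a nontrivial one-parameter subgroup.

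The algebra $C(X)\rtimes H$ is stable. In the compact case this is Proposition~\ref{prop:compactstable}. For free flows on finite-dimensional spaces it is proved in \cite{HSWW17}.

A C*-algebra is stable if and only if its multiplier algebra contains isometries $s_n$ with $\sum_{n=1}^\infty s_ns_n^*=1$ strictly. Such a sequence is carried along by the canonical nondegenerate homomorphism from $C(X)\rtimes H$ to the multiplier algebra of either crossed product by $G$.
\end{proof}

\end{document}
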